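\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\title{The Gaussian Channel with Many Rate-Limited Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A message is sent over an additive Gaussian noise channel. Each of $K$ helpers
observes a Gaussian signal correlated with the noise and describes it to the
receiver over a rate-limited link. We determine the capacity, for every $K$ and
all link rates, when the noise and the observations form a Gauss-Markov tree and
the signal-to-noise ratio is at least $3.922$. Gaussian codebooks, Gaussian
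quantization and binning are optimal. For layered trees with equal link rates we
also determine the capacity at {\em every} signal power in the limit of strong
interference, where time sharing becomes necessary. Both converses rest on a
sharp inequality that bounds the capacity of a non-Gaussian noise by a weighted
sum of its entropy increments along the heat flow.
\end{abstract}

\section{Introduction}

We study communication over a Gaussian channel when other terminals see something
of the noise and can report it to the receiver. If one helper sees the noise
exactly, its link rate simply adds to the capacity \cite{Kim,BLM,GDY}. Our
interest is in many helpers, each with an imperfect view. The model has four parts.
\begin{itemize}
\item {\em Channel}: The transmitter sends a codeword $X\in\mathbb{R}^n$ of power
at most $P$. The receiver observes $V=X+W$, where $W$ is white Gaussian noise of
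variance $Q$.
\item {\em Helpers}: Helper $k$ observes $x_k\in\mathbb{R}^n$. The letters of
$(W,x_1,\ldots,x_K)$ are jointly Gaussian, i.i.d.\ in time and independent of the
message. The helper sends a function $U_k$ of $x_k$ over a link of rate $C_k$.
\item {\em Receiver}: The message is decoded from $V$ and $U=(U_1,\ldots,U_K)$.
\item {\em Problem statement}: Find the capacity $C$.
\end{itemize}

With one helper this is the Gaussian case of a problem raised by Ahlswede and Han
\cite{AH}, also known as the relay channel with i.i.d.\ relay output. A
modulo-sum analogue is solved in \cite{ARY}. For the Gaussian channel the known
results are the upper bounds of Tandon and Ulukus \cite{TU} and of El Gamal,
Gohari and Nair \cite{EGN}, and constant-gap approximations \cite{SPS,ZY}. We know
of no exact result in the literature for noisy helpers. The obstacle is that the
noise is no longer Gaussian given $U$, so a structured codebook might exploit its
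shape.

We show that this brings no gain in two broad situations. Let $\sigma_*=3.9215\ldots$
be the positive root of $(1+\sigma)\log(1+\sigma)=2\sigma$. For every Gauss-Markov
tree and all link rates, Gaussian compress-and-forward achieves capacity if
$P\ge\sigma_*Q$ (Theorem~\ref{thm:tree}). For layered trees with equal link rates
it achieves capacity whenever its rate is at least $1.15$ bits, and with time
sharing it is optimal at all powers and link rates as $Q\to\infty$
(Theorem~\ref{thm:layer}).

Section~\ref{sec:ext} solves the extremal entropy problem behind these results.
Section~\ref{sec:tree} applies it to the channel. Section~\ref{sec:disc} says
what remains open. Logarithms are natural.

\section{An Extremal Entropy Problem}\label{sec:ext}

We first set the helpers aside and ask how good a noise can be for communication,
given how fast its entropy grows under Gaussian smoothing. We proceed as follows:
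\begin{itemize}
\item we state the problem (Section~\ref{sec:ps});
\item we solve it among Gaussian vectors (Section~\ref{sec:gauss});
\item we show that no other vectors do better (Section~\ref{sec:main}).
\end{itemize}

\subsection{Problem Statement}\label{sec:ps}

Fix weights $w_1\ge\cdots\ge w_m\ge0$ and lengths $\ell_1,\ldots,\ell_m\ge 0$. Put
$s_j=\ell_1+\cdots+\ell_j$, $s_0=0$ and $N=s_m>0$, and let $w(s)=w_j$ on
$[s_{j-1},s_j)$. Let $Y\in\mathbb{R}^n$ have finite second moment and finite
entropy, let $(Z_s)$ be an independent standard Brownian motion, and define
\[
Y_j=Y+Z_{s_j},\qquad \Delta(Y)=\sum_{j=1}^m w_j\,[h(Y_j)-h(Y_{j-1})].
\]
Let $X$ be independent of $(Y,Z)$ with finite second moment. We seek the largest
value of $h(Y_m+X)-h(Y_m)$ for given $\Delta(Y)$ and $\E|X|^2$.

\subsection{Gaussian Vectors}\label{sec:gauss}

If $X$ and $Y$ are white Gaussian with variances $P$ and $y$, the two entropy
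terms are $n$ times
\[
R_G(P,y)=\frac12\log\Big(1+\frac{P}{y+N}\Big),\qquad
\Delta_G(y)=\frac12\int_0^N\frac{w(s)}{y+s}\,ds .
\]
Let $\varphi(x)=x-1-\log x$ for $0<x\le1$ and $\varphi(x)=0$ for $x>1$. For
multipliers $\alpha,S>0$ define
\[
g(y)=\max_{P\ge0}\alpha\Big[R_G(P,y)-\frac{P}{2S}\Big]-\Delta_G(y)
=\frac\alpha2\,\varphi\Big(\frac{y+N}{S}\Big)-\Delta_G(y).
\]
Set $g(\infty)=0$ and $G=\sup_{y>0} g(y)\ge0$.

\begin{lemma}\label{lem:shape}
Suppose $w\not\equiv0$. A finite $y$ maximizes $g$ if and only if $g'(y)=0$ and
$g(y)\ge0$. There is at most one such $y$, and it satisfies $2y\le S-y-N$.
\end{lemma}
\prf With $z=y+N$,
\[
2z\,g'(y)=\int_0^N\frac{z\,w(s)}{(y+s)^2}\,ds-\alpha\,(1-z/S)_+ .
\]
The integral is positive, strictly convex in $y$, and unbounded as $y\to0$. Hence
$g$ either increases throughout, or increases, decreases and then increases to
$0$. This gives the first two claims. At a finite maximizer we have $z<S$ and
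\[
\alpha\varphi(z/S)\ge\int\frac{w}{y+s}\ge y\int\frac{w}{(y+s)^2}
=\frac{\alpha y(1-z/S)}{z}.
\]
Now use $\varphi(x)\le(1-x)^2/(2x)$. \qed

\subsection{Main Result}\label{sec:main}

\begin{theorem}\label{thm:ext}
For all $n$, $X$, $Y$ and all $\alpha,S>0$,
\[
\alpha\Big[h(Y_m+X)-h(Y_m)-\frac{\E|X|^2}{2S}\Big]-\Delta(Y)\le nG .
\]
\end{theorem}
\prf See Appendix~\ref{app:ext}. \qed

For one weight and white Gaussian $X$, this is a form of Costa's concavity of
entropy power \cite{Costa}. For one weight and arbitrary $X$, it concerns a
functional proposed by Gohari, Nair and Ng \cite{GNN} and studied by Liu
\cite{Liu}, without the noise at their first receiver. Unequal weights are what
allow several helpers to be treated at low power.

Now let $U$ take finitely many values, let $(Y,U)$, $Z$ and $X$ be independent,
and let $\E|X|^2\le nP$. Write $\bar R=\frac1nI(X;Y_m+X|U)$, and let $n\bar\Delta$
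be the average of $\Delta$ over the conditional laws of $Y$ given $U$. Averaging
Theorem~\ref{thm:ext} gives
\begin{equation}\label{eq:cond}
\alpha\big(\bar R-P/(2S)\big)-\bar\Delta\le G .
\end{equation}

\begin{corollary}\label{cor}
If $w\not\equiv 0$ and $P\ge\sigma_*(y+N)$, then for some $\alpha>0$,
\[
\alpha\,[\bar R-R_G(P,y)]\le\bar\Delta-\Delta_G(y).
\]
\end{corollary}
\prf Take $z=y+N$, $S=z+P$, $x=z/S$, and choose $\alpha$ so that $g'(y)=0$. Then
$2\Delta_G(y)\le z\int w/(y+s)^2=\alpha(1-x)$. The hypothesis says that
$\varphi(x)\ge1-x$, so $g(y)\ge0$. By Lemma~\ref{lem:shape}, $G=g(y)$. Apply
\eqref{eq:cond}. \qed

\section{Tree Structure and the Many-Helper Channel}\label{sec:tree}

\subsection{Gauss-Markov Trees}

Take a finite rooted tree whose leaves are the helpers $1,\ldots,K$. The root
carries $W$. Every other node $v$, with parent $v^-$, carries
\[
x_v=x_{v^-}+n_v,
\]
where the $n_v$ are white Gaussian with variances $\nu_v>0$, independent of each
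other and of $W$. Internal nodes are observed by no one. Any Gauss-Markov tree
whose edge correlations satisfy $0<|\rho|<1$ takes this form after rescaling.
Sums over $v$ run over non-root nodes.

\subsection{The Compress-and-Forward Strategy}

Let $X$ be Gaussian with variance $P$, and let $\hat x_k$ be $x_k$ plus
independent Gaussian noise of variance $q_k\in(0,\infty]$. For
$\B\subseteq\{1,\ldots,K\}$ define the single-letter quantity
\[
F_q(\B)=I(X;V|\hat x_\B)+\sum_{k\notin\B}C_k-I(x_{\B^c};\hat x_{\B^c}|W,\hat x_\B).
\]

\begin{lemma}[Noisy network coding {\cite[Theorem 1]{LKEC}}]\label{lem:cf}
The capacity is at least
\[
C_{\rm CF}=\sup_\omega\ \min_\B\ \sum_q\omega(q)F_q(\B),
\]
where $\omega$ ranges over finitely supported distributions on $q=(q_1,\ldots,q_K)$.
\end{lemma}

Expanding the mutual informations shows that $F_q(\B)$ equals $h(V,\hat x_\B)$
plus a modular function of $\B$ (omit the $\hat x_k$ with $q_k=\infty$). Hence
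$F_q$ is submodular.

\subsection{An Upper Bound}

Given a code, define
\[
r_v^\B=\frac1nI(x_v;U_\B|x_{v^-}),
\]
and write $r_v$ when $\B$ is the full set. For an array $r=(r_v)$ put
\begin{align*}
f_v(r)&=\frac12\log\Big(1+\nu_v\sum_{c:\,c^-=v}\frac{1-e^{-2r_c}}{\nu_c}\Big),\qquad
J(r)=\frac1Q+\sum_{c:\,c^-=\rm root}\frac{1-e^{-2r_c}}{\nu_c},\\
\hat F(\B)&=\frac12\log\big(1+PJ(r^\B)\big)+\sum_{k\notin\B}C_k-\sum_v(r_v-r_v^\B).
\end{align*}
The rates $r_v$ and the recursion $f_v$ are those that Tavildar, Viswanath and
Wagner \cite{TVW} use for source coding on a tree. For Gaussian test channels a
direct computation gives $r_v^\B=f_v(r^\B)$ at every internal non-root node, and
$\hat F=F_q$.

\begin{lemma}\label{lem:outer}
For codes of rate $R$ with vanishing error probability, and every $\B$:
\begin{enumerate}
\item[(i)] $R\le\frac1nI(X;V|U_\B)+\sum_{k\notin\B}C_k-\sum_v(r_v-r_v^\B)+o(1)$;
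\item[(ii)] $r_v^\B\le f_v(r^\B)$ at every internal non-root node;
\item[(iii)] if $P\ge\sigma_*Q$, then $R\le\hat F(\B)+o(1)$.
\end{enumerate}
\end{lemma}
\prf See Appendix~\ref{app:outer}. \qed

Along any chain of subsets, one Gaussian test channel does as well as the code.

\begin{lemma}\label{lem:match}
For every code and every chain $\B_0\subset\cdots\subset\B_K$ with $|\B_j|=j$,
there is a $q$ such that $F_q(\B_j)\ge\hat F(\B_j)$ for all $j$.
\end{lemma}
\prf See Appendix~\ref{app:match}. \qed

\subsection{Main Result}

\begin{theorem}\label{thm:tree}
If $P\ge\sigma_*Q$, then $C=C_{\rm CF}$ for every tree and all link rates.
\end{theorem}
\prf By the minimax theorem, $C_{\rm CF}=\min_\pi\sup_q\sum_\B\pi(\B)F_q(\B)$,
where $\pi$ ranges over distributions on subsets. Given $\pi$, let $\pi'$ be the
distribution supported on a chain that contains each helper with the same
probability as $\pi$ does. Every submodular function has mean under $\pi'$ at most
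its mean under $\pi$ \cite{Lovasz}. Lemmas~\ref{lem:match} and
\ref{lem:outer}(iii) therefore give a $q$ with
\[
\sum\pi F_q\ge\sum\pi'F_q\ge\sum\pi'\hat F\ge R-o(1).
\]
So $C\le C_{\rm CF}$, and Lemma~\ref{lem:cf} gives the reverse inequality. \qed

\subsection{Layered Trees at Every Power}

Call the tree {\em layered} if all leaves have depth $m$, nodes of equal depth
have equally many children, and all edges into depth $j$ have variance $\nu_j$.
Let $k_j$ be the number of nodes at depth $j$, and put
\[
\tau_j=\sum_{i\le j}\frac{\nu_i}{k_i},\qquad d_j=\frac{Q\tau_j}{Q+\tau_j},\qquad
d_0=\tau_0=0.
\]
In Section~\ref{sec:ext} take $w_{m+1-j}=k_j$ and $\ell_{m+1-j}=d_j-d_{j-1}$, so
that $N=d_m$. For $P,b\ge0$ define
\[
c_Q(P,b)=\sup_{y>0}\ \min\{R_G(P,y),\ b-\Delta_G(y)\}.
\]
Let $\hat c_Q$ be its upper concave envelope in $(P,b)$. Define $c_\infty$ and
$\hat c_\infty$ in the same way with $d_j=\tau_j$. Finally let
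\[
\epsilon_Q=\frac12\log(1+P/Q)+\Delta_G(Q-N),
\]
which is $O(1/Q)$.

\begin{theorem}\label{thm:layer}
Let the tree be layered, let $P>0$, and let every link have rate $b/K>0$.
\begin{enumerate}
\item[(a)] $\hat c_Q(P,b)\le C\le\hat c_Q(P,b+\epsilon_Q)$.
\item[(b)] $C\to\hat c_\infty(P,b)$ as $Q\to\infty$ with the $\nu_j$ converging
to positive limits.
\item[(c)] $C\ge c_Q(P,b+\epsilon_Q)$, with equality if the right side is at least
$\frac12\log(1+\sigma_*)$, which is just under $1.15$ bits.
\end{enumerate}
\end{theorem}
\prf See Appendix~\ref{app:layer}. \qed

As an example, let $W$ be a strong interferer plus noise of variance $\nu_1$, and
let each helper see the interferer in independent noise of variance $\nu_2$. As
the interference power grows, the capacity tends to $\hat c_\infty(P,b)$ with
$N=\nu_1+\nu_2/K$ and
\[
\Delta_G(y)=\frac K2\log\Big(1+\frac{\nu_2}{Ky}\Big)
+\frac12\log\Big(1+\frac{\nu_1}{y+\nu_2/K}\Big).
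\]
The envelope cannot be dropped. As $\theta\to0$ we have
$c_\infty(\theta P,\theta b)=O(\theta^2)$, whereas operating for a fraction
$\theta$ of the time yields $\theta c_\infty(P,b)$.

\section{What Remains Open}\label{sec:disc}

We have not determined the capacity for all parameters. When $P<\sigma_*Q$, only
layered trees with equal links are covered, and for those at finite $Q$ and low
rates there remains the gap in Theorem~\ref{thm:layer}(a).

The constant $\sigma_*$ is the limit of the argument for Theorem~\ref{thm:tree}.
That argument bounds the rate by $\frac12\log(1+PJ)$ for a noise whose Fisher
information per dimension is $J$. Concentrating both the power and the Fisher
information on a fraction $\theta$ of the coordinates gives
$\frac\theta2\log(1+PJ/\theta^2)$. This is larger for $\theta$ slightly below $1$
whenever $PJ<\sigma_*$.

\appendix

\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

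The proof takes a worst counterexample over both the law of $Y$ and the first two
lengths. Its stationarity conditions give finitely many inequalities between
second moments, and we show that these are inconsistent.

\subsection{Reduction to Gaussian Mixtures}

By scaling let $S=1$. Let $\gamma$ be the standard Gaussian density on
$\mathbb{R}^n$ and $\mathcal{M}$ the set of densities $\rho*\gamma$ with $\rho$ a
probability measure. If $Y_m$ has density $p_m$, put
\[
\dist(Y_m)=\inf_{q\in\mathcal{M}}D(p_m\|q).
\]
We may take $\E X=0$. For $q\in\mathcal{M}$ we have $\nabla^2\log q\succeq-I$, so
\[
h(Y_m+X)\le-\E\log q(Y_m+X)\le-\E\log q(Y_m)+\tfrac12\E|X|^2 .
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\Psi(Y):=\alpha\,\dist(Y_m)-\Delta(Y)\le nG.
\end{equation}
Comparing $Y+Z_N$ with $Y+Z_1$ gives $\dist(Y_m)\le n\varphi(N)/2$ when $N<1$, and
$\dist(Y_m)=0$ when $N\ge1$. This proves \eqref{eq:goal} if $N\ge1$ or $w\equiv0$.

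By deleting, merging and appending pieces we may assume that
$w_1>\cdots>w_m=0$ and $\ell_1>0$. We use induction on $m$; the case $m=1$ was just
settled. With $a_j=w_j-w_{j+1}$ and $a_m=0$,
\[
\Psi(Y)=\alpha\,\dist(Y_m)+w_1h(Y)-\sum_ja_jh(Y_j).
\]

If $q$ is the density of a random vector plus independent white Gaussian noise,
then $|\log q|$, $|\nabla\log q|^2$ and $|\nabla^2\log q|$ are $O(1+|x|^2)$. This
follows from Jensen's inequality for the posterior second moment of the noise
(compare \cite{PW}). These bounds justify every differentiation and integration by
parts below. We write $\ip{A}{B}=\E[A\cdot B]$ for random vectors, with norm
$\|\cdot\|$.

\subsection{The Nearest Mixture}

We recall the optimality conditions of rate-distortion theory \cite{Csiszar}. The
infimum defining $\dist$ is attained at some $q=\rho*\gamma$, by vague compactness
and Fatou's lemma. Let $f=p_m/q$. Moving $q$ toward any $q'\in\mathcal{M}$ shows
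that $\int q'f\le1$. This has two consequences.

First, by Jensen's inequality, every $Y'$ with a density and finite second moment
satisfies
\begin{equation}\label{eq:dual}
\dist(Y')\ge\E\log f(Y'),
\end{equation}
with equality for $Y'=Y_m$.

Second, the smooth function $\gamma*f$ is at most $1$, and it equals $1$
$\rho$-almost everywhere. Hence $\rho(d\hat y)\gamma(y-\hat y)f(y)\,dy$ is a joint
law for a pair $(\hat Y,Y_m)$. The first and second derivative tests for
$\gamma*f$ give $\E[Y_m|\hat Y]=\hat Y$ and
$e:=n-\E|Y_m-\hat Y|^2\ge0$. Put
\[
F_m=\nabla\log p_m(Y_m),\qquad \Lambda=\nabla\log q(Y_m)=\E[\hat Y|Y_m]-Y_m,\qquad
u=F_m-\Lambda.
\]
With $v=\|\hat Y-\E[\hat Y|Y_m]\|^2$ we have $\|\Lambda\|^2=n-e-v$. Integration by
parts gives $\ip{F_m}{\Lambda}=n-v$. Also $\ip{\Lambda}{Y_m}=e-n$ and
$\ip{F_m}{Y_m}=-n$. Thus
\begin{equation}\label{eq:u}
\|u\|^2=\ip{u}{F_m}-e,\qquad \ip{u}{Y_m}=-e,\qquad \|u\|\le\|F_m\|+\sqrt n .
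\end{equation}

\subsection{A Worst Counterexample}

Suppose that $\Psi(Y)\ge n(G+3\kappa)$ for some $Y$ and $\kappa>0$, at lengths
$\ell^0$ of total $N^0<1$. We vary only $\ell_1$ and $\ell_2$, over the compact set
\[
\Omega=\{\ell:\ \ell_1\ge\eta,\ \ell_2\ge0,\ N^0\le N\le1\},
\]
and indicate the dependence on $\ell$ by a subscript.

For small $\eta\le\ell_1^0$ we have $\Psi_\ell\le n(G_\ell+\kappa)$ on the face
$\ell_1=\eta$. Indeed, lowering $w_1$ to $w_2$ increases $\Psi$ and gives a problem
with $m-1$ pieces, to which the induction hypothesis applies. Its Gaussian function
$\tilde g$ satisfies
\[
g(y+\sqrt\eta)\ge\tilde g(y)-\tfrac12(\alpha/N^0+a_1)\sqrt\eta\qquad\text{for all }y>0.
\]
Fix such an $\eta$. For $\varepsilon>0$ let
\begin{equation}\label{eq:pen}
M(\varepsilon)=\sup_{\ell\in\Omega,\,Y}\Big\{\Psi_\ell(Y)-nG_\ell-n\kappa\ell_1
-\frac\varepsilon2\E|Y|^2\Big\}.
\end{equation}

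The supremum is attained. Since $\Psi$ is bounded above, a maximizing sequence has
bounded second moments, so we may assume weak convergence. Along it $h(Y)$ is upper
semicontinuous, and $h(Y_j)$ is continuous for $j\ge1$ (see \cite{GN}). The term
$\dist$ is upper semicontinuous as well: mixing $q$ with a little of a wide
Gaussian bounds $-\log q(x)$ by a constant plus an arbitrarily small multiple of
$|x|^2$, at arbitrarily small cost. Continuity of $G_\ell$ is noted below.

For small $\varepsilon$ we have $M(\varepsilon)>n\kappa$, so a maximizer has
$\ell_1>\eta$ and $N<1$. Moreover
$M(\varepsilon/2)\ge M(\varepsilon)+\varepsilon\E|Y|^2/4$ and $M$ is bounded, so at
the maximizers
\begin{equation}\label{eq:eps}
\varepsilon\E|Y|^2\to0\qquad\text{as }\varepsilon\to0.
\end{equation}

\subsection{Stationarity Conditions}

Fix a maximizer $(\ell,Y)$. Let $p_j$ be the density of $Y_j$, and let $\E_j$ denote
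conditional expectation given $Y_0,\ldots,Y_j$. Define
\[
F_j=\nabla\log p_j(Y_j),\quad J_j=\|F_j\|^2,\quad
T_j=\alpha u+\sum_{i\ge j}a_iF_i,\quad I_j=\ip{T_j}{F_j}.
\]
By \eqref{eq:dual} and Gibbs' inequality, for any competitor $(\ell',Y')$,
\begin{equation}\label{eq:minor}
\Psi_{\ell'}(Y')\ge w_1h(Y')+\sum_ja_j\E\log p_j(Y'+Z_{s_j'})
+\alpha\E\log f(Y'+Z_{N'}),
\end{equation}
with equality at $(\ell,Y)$. So $(\ell,Y)$ still maximizes \eqref{eq:pen} when
$\Psi$ is replaced by this right side.

\paragraph{Varying the law.} With $\ell'=\ell$ the new objective is $w_1h(Y')$ plus
the mean of a smooth function. Its maximizer is the corresponding Gibbs density.
Hence $Y$ has a square-integrable score $F_0$, and
\begin{equation}\label{eq:EL}
\E_0T_1=w_1F_0+\varepsilon Y .
\end{equation}
We use the standard identities $\E[F_i|Y_j]=F_j$ for $i\le j$,
$\E[Z_{s_j}|Y_j]=-s_jF_j$ and $\ip{F_j}{Y_j}=-n$. For $j\ge1$ we have
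$J_j\le n/\eta$. So, by \eqref{eq:u}, all the norms below stay bounded as
$\varepsilon\to0$.

Let $\partial_i=\E_i-\E_{i-1}$, and for $j\ge 1$ put
\[
A_j=\|\E_jT_j\|^2-w_jI_j,\qquad \beta_j=\|\partial_jT_j\|^2,\qquad
\xi_j=\sum_{i\le j}\sqrt{\ell_i\beta_i}.
\]
We claim the following relations, each up to an error $o(1)$ as $\varepsilon\to0$.
The first line defines $A_j^+$.
\begin{align}
&I_{j+1}=I_j-a_jJ_j,\qquad A_j^+=A_j-a_j(I_j-w_jJ_j),\label{r1}\\
&A_j+w_jI_j-2tI_j+t^2J_j\ge0\quad\text{for all real }t,\label{r2}\\
&A_1=\beta_1,\qquad A_{j+1}=A_j^++\beta_{j+1},\label{r3}\\
&\sqrt{\ell_{j+1}}\,A_j^+\le\xi_j\sqrt{\beta_{j+1}},\label{r4}\\
&A_m=\alpha\Big(I_m-\sum_j\ell_jI_j\Big).\label{r5}
\end{align}

Relation \eqref{r1} follows from $\ip{T_{j+1}}{F_j}=\ip{T_{j+1}}{F_{j+1}}$.
Relation \eqref{r2} says that $\|\E_jT_j-tF_j\|^2\ge0$.

Next let $\phi$ be a square-integrable function of $Y_j$. Since
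$\partial_iT_1=\partial_iT_i$, equation \eqref{eq:EL} gives
\[
\sum_{i=1}^j\ip{\partial_iT_i}{\partial_i\phi}=\ip{T_1-\E_0T_1}{\phi}
=\ip{T_j-w_jF_j}{\phi}-\varepsilon\ip{Y}{\phi}.
\]
The last term is $o(1)\|\phi\|$ by \eqref{eq:eps}. Taking $\phi=\E_jT_j$ and then
$\phi=\E_jT_{j+1}=\E_jT_j-a_jF_j$ yields, up to $o(1)$,
\begin{equation}\label{eq:sums}
A_j=\sum_{i\le j}\ip{\partial_iT_i}{\partial_iT_j},\qquad
A_j^+=\sum_{i\le j}\ip{\partial_iT_i}{\partial_iT_{j+1}}.
\end{equation}
This proves \eqref{r3}.

For \eqref{r4}, note that $\E_{j+1}T_{j+1}$ is a function of $Y_{j+1}$. Expand it
in Hermite polynomials of $Z_{s_{j+1}}$, conditionally on $Y$. This shows that
\[
s\mapsto\|\E[T_{j+1}|Y+Z_s]\|^2,\qquad 0\le s\le s_{j+1},
\]
is a power series with nonnegative coefficients, and hence convex. Its increment
over $[s_{i-1},s_i]$ is $\|\partial_iT_{j+1}\|^2$. Therefore
$\ell_{j+1}\|\partial_iT_{j+1}\|^2\le\ell_i\beta_{j+1}$ for $i\le j$. Now apply the
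Cauchy-Schwarz inequality to each term of the second sum in \eqref{eq:sums}.

For \eqref{r5}, pair \eqref{eq:EL} with $Y$. The right side gives $-w_1n+o(1)$.
On the left we use $\ip{Y}{\phi}=\ip{Y_j}{\phi}+s_j\ip{F_j}{\phi}$ and
\eqref{eq:u}, and obtain
\[
-w_1n+\sum_ja_js_jJ_j-\alpha e+NI_m=-w_1n-\alpha e+\sum_j\ell_jI_j.
\]
So $\alpha e=\sum_j\ell_jI_j+o(1)$. Finally
$A_m=\alpha^2\|u\|^2=\alpha I_m-\alpha^2e$.

\paragraph{Varying the lengths.} For $y\in(0,\infty]$ put $z_j=y+s_j$, $z=z_m$ and
\[
\mu_j(y)=\alpha(1/z-1)_++\sum_{i\ge j}a_i/z_i .
\]
Then $\partial g/\partial\ell_j=-\mu_j/2$. On $\Omega$, all maximizers of $g$ lie
in a fixed compact interval $[y_0,\infty]$ with $y_0>0$. There $g$ and the $\mu_j$
are jointly continuous. So $G_\ell$ is continuous, and by Danskin's theorem its
directional derivative is the largest directional derivative of $g$ over the
maximizers.

For $r\in[0,1]$ the direction $(-r,1)$ for $(\ell_1,\ell_2)$ points into $\Omega$.
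By the heat equation, the right side of \eqref{eq:minor} with $Y'=Y$ has derivative
$(rI_1-I_2)/2$ in this direction. Hence
\begin{equation}\label{eq:len}
rI_1-I_2+2n\kappa r\le n\max\{r\mu_1(y)-\mu_2(y):\ y\text{ maximizes }g\}.
\end{equation}

Let $\varepsilon\to0$ along a sequence on which $\ell$ and all the numbers above
converge. In the limit \eqref{r1}--\eqref{r5} hold exactly. So does
\eqref{eq:len}, because limits of maximizers of $g$ are maximizers.

\subsection{A Comparison Lemma}

\begin{lemma}\label{lem:cmp}
Suppose that real numbers $I_j,J_j,A_j,A_j^+$ and $\beta_j\ge0$ satisfy
\eqref{r1}--\eqref{r5}, that $\ell_1>0$, and that $g$ has a finite maximizer $y$.
Then $\mu_1I_2\le\mu_2I_1$, where $\mu_j=\mu_j(y)$.
\end{lemma}
\prf By Lemma~\ref{lem:shape}, $y<1-z$, so every $\mu_j$ is positive. Put
$\lambda_j=\sum_{i\le j}\mu_i\ell_i$. The equation $g'(y)=0$ reads $\mu_1y=w_1$.
Since $\mu_{j+1}=\mu_j-a_j/z_j$, induction gives
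\[
\mu_jz_j=\lambda_j+w_j,\qquad\text{and so}\qquad \lambda_m=\mu_mz=\alpha(1-z).
\]
Define $\Gamma_j=A_j-\lambda_jI_j$ and $\delta_j=I_j-\mu_jz_jJ_j$. Relation
\eqref{r2} with $t=\mu_jz_j$, and relation \eqref{r1}, give
\begin{equation}\label{eq:delta}
\delta_j\le\frac{\Gamma_j}{\mu_jz_j},\qquad
\frac{I_{j+1}}{\mu_{j+1}}-\frac{I_j}{\mu_j}
=\delta_j\Big(\frac1{\mu_{j+1}}-\frac1{\mu_j}\Big).
\end{equation}
Suppose that the lemma fails. Then $\delta_1>0$, so $\Gamma_1>0$. We show by
induction that
\begin{equation}\label{eq:ind}
A_j\ge\frac{\mu_j}{\lambda_j}\,\xi_j^2,\qquad
0<\frac{\Gamma_1}{\lambda_1\mu_1}\le\cdots\le\frac{\Gamma_j}{\lambda_j\mu_j}.
\end{equation}
For $j=1$ this follows from $A_1=\beta_1$. Assume it for some $j<m$.

Since $\Gamma_j>0$ and $w_j\le\mu_jz_j$, \eqref{eq:delta} gives
$w_j\delta_j\le\Gamma_j$. Thus
\[
I_j-w_jJ_j=\frac{\lambda_jI_j+w_j\delta_j}{\mu_jz_j}\le\frac{A_j}{\mu_jz_j}.
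\]
Write $\zeta=\mu_{j+1}/\lambda_j$. From \eqref{r1} and \eqref{eq:delta},
\[
A_j^+\ge\frac{\mu_{j+1}}{\mu_j}A_j\ge\zeta\xi_j^2,\qquad
A_j^+-\lambda_jI_{j+1}=\Gamma_j-a_j\delta_j\ge\frac{\mu_{j+1}}{\mu_j}\Gamma_j .
\]
The first inequality and \eqref{r4} give $\beta_{j+1}\ge\ell_{j+1}\zeta A_j^+$. By
\eqref{r3}, $A_{j+1}\ge(\lambda_{j+1}/\lambda_j)A_j^+$. Hence
\[
\Gamma_{j+1}\ge\frac{\lambda_{j+1}}{\lambda_j}(A_j^+-\lambda_jI_{j+1})
\ge\frac{\lambda_{j+1}\mu_{j+1}}{\lambda_j\mu_j}\,\Gamma_j .
\]
Also, by the Cauchy-Schwarz inequality,
\[
\xi_{j+1}^2\le(\zeta\xi_j^2+\beta_{j+1})(1/\zeta+\ell_{j+1})
\le A_{j+1}\lambda_{j+1}/\mu_{j+1}.
\]
This proves \eqref{eq:ind}.

Let $\chi=\Gamma_m/(\lambda_m\mu_m)>0$. We have
$\lambda_j/z_j=\mu_j-w_j/z_j\le\mu_m$. So \eqref{eq:delta} and \eqref{eq:ind} give
$\delta_j\le\chi\mu_m$ for all $j$. Use \eqref{r5}, sum by parts, and apply
\eqref{eq:delta}:
\[
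\frac{\Gamma_m}{\alpha}=zI_m-\sum_j\ell_jI_j
=\sum_{j<m}\lambda_j\Big(\frac{I_{j+1}}{\mu_{j+1}}-\frac{I_j}{\mu_j}\Big)
\le\chi\mu_m\sum_{j<m}\lambda_j\Big(\frac1{\mu_{j+1}}-\frac1{\mu_j}\Big).
\]
The last sum equals $\lambda_m/\mu_m-N=y$, while the left side equals
$\chi\mu_m(1-z)$. Thus $1-z\le y$, a contradiction. \qed

\subsection{Completing the Proof}

Consider the limiting lengths. If $y=\infty$ is the only maximizer of $g$, take
$r=1$ in \eqref{eq:len}. This gives $a_1J_1+2n\kappa\le0$, which is false.
Otherwise, by Lemma~\ref{lem:shape}, there is exactly one finite maximizer. Take
$r=\mu_2/\mu_1\in(0,1)$ there. The right side of \eqref{eq:len} is then zero, so
$\mu_2I_1<\mu_1I_2$. This contradicts Lemma~\ref{lem:cmp}, and \eqref{eq:goal}
follows. \qed

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

By Fano's inequality and the independence of $X$ from $(W,U)$,
\begin{align*}
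nR-o(n)&\le I(X;V,U_\B)+I(X;U_{\B^c}|V,U_\B)\\
&\le I(X;V|U_\B)+n\sum_{k\notin\B}C_k-H(U_{\B^c}|W,U_\B).
\end{align*}
Apply the chain rule with parents listed before children. The tree structure gives
$H(U_\B|W)=n\sum_vr_v^\B$. Subtracting this from the same identity for the full
set proves (i).

We next use the following form of Oohama's lemma \cite[Lemma 3]{Oohama}; the
conditioning is as in \cite[Lemma 5]{TVW}. Let $x$ be white Gaussian of variance
$\nu$ given $x'$, with mean proportional to $x'$. Let $x_c=x+n_c$ with independent
white Gaussian $n_c$ of variance $\nu_c$. Let each $U_c$ be generated from $x_c$
alone, independently across $c$, and let $r_c=\frac1nI(x_c;U_c|x)$. Then
\begin{equation}\label{eq:ooh}
\frac1nI\big(x;(U_c)_c\,\big|\,x'\big)\le\frac12\log\Big(1+\nu\sum_c\frac{1-e^{-2r_c}}{\nu_c}\Big).
\end{equation}
Taking $x=x_v$ and $x'=x_{v^-}$, with $U_c$ the messages in $\B$ below $c$, proves (ii).

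For (iii), apply \eqref{eq:ooh} with $x=W$, $x'=W+Z_t$ and $\nu=Qt/(Q+t)$:
\[
h(W+Z_t|U_\B)-h(W|U_\B)=\frac n2\log\Big(1+\frac tQ\Big)+I(W;U_\B|W+Z_t)
\le\frac n2\log\big(1+tJ(r^\B)\big).
\]
Fix $y<1/J(r^\B)$. Since $J(r^\B)\ge1/Q$, we have $P\ge\sigma_*(y+t)$ for small
$t$. Use Corollary~\ref{cor} with $Y=W$ and one piece of weight $1$ and length $t$.
The display says that $\bar\Delta\le\Delta_G(y)$, so $\bar R\le\frac12\log(1+P/y)$.
Since $h(V|U_\B)\le h(V+Z_t|U_\B)$,
\[
\frac1nI(X;V|U_\B)\le\bar R+\bar\Delta\le\frac12\log(1+P/y)+\frac12\log(1+t/y).
\]
Let $t\to0$, then $y\to1/J(r^\B)$, and substitute in (i). \qed

\section{Proof of Lemma~\ref{lem:match}}\label{app:match}

As in the matching argument of \cite{TVW}, we remove the slack in
Lemma~\ref{lem:outer}(ii) at the expense of the helpers that come last in the
chain. Relabel so that $\B_j=\{1,\ldots,j\}$. For $t\in[0,K]$ define, from the
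leaves upward,
\[
u_k(t)=r_k\min\{1,(t-k+1)_+\},\qquad u_v(t)=\min\{r_v,\ f_v(u(t))\}.
\]
These functions are continuous and nondecreasing, and vanish at $t=0$. By
Lemma~\ref{lem:outer}(ii) and $r_v^\B\le r_v$, we have $u_v(K)=r_v$ and
$u_v(j)\ge r_v^{\B_j}$.

Put $t_{\rm root}=K$. From the root downward, let $t_v$ be the first time at which
$u_v$ equals $u_v(t_{v^-})$. Then $u_v$ is constant on $[t_v,t_{v^-}]$. At an
internal node, $u_v(t)=f_v(u(t))$ for $t\le t_v$, because $u_v(t)<r_v$ for $t<t_v$.

Choose $q_k$ so that $\frac12\log(1+\nu_k/q_k)=u_k(t_k)$, and let $\tilde r$ denote
the rates of this Gaussian test channel. We claim that
\[
\tilde r_v^{\B_j}=u_v(\min\{j,t_v\}).
\]
This holds at the leaves, since $t_k\le k$. It passes to a parent $v$ because
$\tilde r_v^{\B_j}=f_v(\tilde r^{\B_j})$ and
$u_c(\min\{j,t_c\})=u_c(\min\{j,t_v\})$ for each child $c$. Consequently
\[
\tilde r_v-\tilde r_v^{\B_j}\le u_v(K)-u_v(j)\le r_v-r_v^{\B_j}.
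\]
For a child $c$ of the root, $\tilde r_c^{\B_j}=u_c(j)\ge r_c^{\B_j}$. So
$J(\tilde r^{\B_j})\ge J(r^{\B_j})$, and $F_q(\B_j)\ge\hat F(\B_j)$. \qed

\section{Proof of Theorem~\ref{thm:layer}}\label{app:layer}

\subsection{Collapsing the Layers}

Let $\mathbf{x}_j$ be the collection of variables at depth $j$, let $\bar x_j$ be
their average, and put $L_j=Q\bar x_j/(Q+\tau_j)$. Then $L_0=W$, and $L_j$ has
variance $Q-d_j$. By symmetry, every node at depth $j$ or more has covariance $Q$
with both $L_j$ and $L_{j-1}$. So $L_{j-1}-L_j$ is independent of all such nodes,
and it has variance $d_j-d_{j-1}$. We are thus in the setting of \eqref{eq:cond},
with $Y_i=L_{m-i}$.

Given $\mathbf{x}_{j-1}$ and $U$, the noises $n_v$ at depth $j$ are independent.
The entropy power inequality in the form
$h(k^{-1/2}\sum_{i\le k}B_i)\ge\frac1k\sum_ih(B_i)$ \cite{DCT} gives the first step
below. The second holds because $\bar x_j-\bar x_{j-1}$, the average of these
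noises, is independent of $\mathbf{x}_{j-1}$.
\begin{align*}
\frac n{k_j}\sum_{v\text{ at depth }j}r_v
&\ge I(\bar x_j;U|\mathbf{x}_{j-1})\ \ge\ I(\bar x_j;U|\bar x_{j-1})\\
&=h(L_{j-1}|U)-h(L_j|U)-\frac n2\log\frac{Q-d_{j-1}}{Q-d_j}.
\end{align*}
Multiplying by $k_j/n$ and summing,
\begin{equation}\label{eq:collapse}
\sum_vr_v\ge\bar\Delta-\Delta_G(Q-N).
\end{equation}
Write $b'=b+\epsilon_Q$. Lemma~\ref{lem:outer}(i), for the full and the empty set,
now gives up to $o(1)$
\begin{equation}\label{eq:two}
R\le\bar R,\qquad R\le b'-\bar\Delta .
\end{equation}

\subsection{Achievability}

Take all $q_k$ equal to $q$. Both inequalities leading to \eqref{eq:collapse} are
then equalities, since each of their terms equals, per letter,
\[
\frac12\log\Big(1+\frac{\nu_j/k_j}{\tau_m-\tau_j+q/K}\Big).
\]
Let $y$ be the variance of $L_m$ given all the $\hat x_k$. It ranges over
$(0,Q-N]$. Then $F_q$ equals $R_G(P,y)$ on the full set and $b'-\Delta_G(y)$ on the
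empty set.

The minimizers of a submodular function are closed under unions, and $F_q$ is
invariant under a group acting transitively on the leaves. So one of these two sets
minimizes $F_q$. The first value decreases in $y$ and the second increases, and at
$y=Q-N$ the second is larger by $b$. Hence they cross at some $y<Q-N$, and
$C\ge c_Q(P,b')\ge c_Q(P,b)$. Dividing time among several such schemes gives
$C\ge\hat c_Q(P,b)$.

\subsection{Converse}

For (a), let $\theta_0+\theta_1P+\theta_2b$ be any affine majorant of $c_Q$. Its
coefficients are nonnegative, and by a small increase we may assume
$\theta_1,\theta_2>0$. We must show that $R\le\theta_0+\theta_1P+\theta_2b'$. This
is clear from \eqref{eq:two} if $\theta_2\ge1$. Otherwise evaluate the majorant at
the points $(\tilde P,\,R_G(\tilde P,y)+\Delta_G(y))$ to get
\[
(1-\theta_2)R_G(\tilde P,y)-\theta_1\tilde P-\theta_2\Delta_G(y)\le\theta_0
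\qquad\text{for all }\tilde P,y .
\]
By \eqref{eq:cond} with $\alpha=(1-\theta_2)/\theta_2$ and
$\alpha/(2S)=\theta_1/\theta_2$,
\[
(1-\theta_2)\bar R-\theta_1P-\theta_2\bar\Delta\le\theta_0 .
\]
Combine the two bounds in \eqref{eq:two} with weights $1-\theta_2$ and $\theta_2$.

For (b), the function $c_Q$ is nonincreasing in each length, and is unchanged when
$P$ and all the lengths are scaled together. The ratios of the lengths to their
limits tend to $1$, and $\epsilon_Q\to0$. A nonnegative concave function grows by
at most a factor $1+\eta$ when one argument grows by that factor. So both bounds in
(a) tend to $\hat c_\infty(P,b)$.

For (c), let $y$ be the crossing point, so that
$R_G(P,y)=b'-\Delta_G(y)=c_Q(P,b')$. The hypothesis says that
$P\ge\sigma_*(y+N)$. Corollary~\ref{cor} and \eqref{eq:two} give
\[
(\alpha+1)R\le\alpha\bar R+b'-\bar\Delta\le\alpha R_G(P,y)+b'-\Delta_G(y)
=(\alpha+1)\,c_Q(P,b').
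\]
This completes the proof. \qed

\end{document}
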